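\documentclass[12pt]{amsart}
\usepackage{a4wide,amsthm,amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Khintchine's theorem with the base in a fractal]{Khintchine's theorem for $\beta$-expansions with the base in a fractal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\beta\in(1,2)$ and $\Psi:\N\to\R_{\geq0}$, let $W_\beta(\Psi)$ be the set of $x$ for which
$$0\leq x-\sum_{i=1}^n\frac{a_i}{\beta^i}\leq\Psi(n)$$
has a solution $a\in\{0,1\}^n$ for infinitely many $n$. This set is Lebesgue null if $\sum 2^n\Psi(n)<\infty$. Baker proved that if $\omega_n\to\infty$, then $W_\beta(\omega_n2^{-n})$ has full measure in $[0,\frac1{\beta-1}]$ for Lebesgue almost every $\beta\in(1.497\ldots,2)$.

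We prove that if $\sum2^n\Psi(n)=\infty$ and $\nu$ is any uniformly perfect measure, then $W_\beta(\Psi)$ has full measure for $\nu$-almost every $\beta\in(1,2)$. No monotonicity is assumed. The measure $\nu$ may be singular and of arbitrarily small dimension, and every non-atomic self-similar measure is allowed. We also obtain an asymptotic formula, with a power saving, for the number of solutions, and a zero-infinity law for the Hausdorff measures of $W_\beta(\Psi)$.
\end{abstract}

\maketitle

\section{Introduction}

Khintchine's theorem decides, by the convergence or divergence of a series, whether almost every real number can be approximated by rationals at a given monotone rate. Two of its later developments are relevant here. Schmidt \cite{Sch} found the asymptotic number of solutions. Weiss \cite{We} and Kleinbock, Lindenstrauss and Weiss \cite{KLW} showed that several almost everywhere statements of Diophantine approximation survive when Lebesgue measure is replaced by a fractal measure that is not too concentrated at any scale. We prove results of both kinds for expansions in non-integer bases. In our setting it is the base that is chosen from a fractal.

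\subsection{Approximation by level $n$ sums}
Let $\beta\in(1,2)$ and $I_\beta:=[0,\frac1{\beta-1}]$. Every point of $I_\beta$ can be written as $\sum_{i\geq1}a_i\beta^{-i}$ with digits $a_i\in\{0,1\}$. The \emph{level $n$ sums} are the numbers
$$X_a(\beta):=\sum_{i=1}^n\frac{a_i}{\beta^i},\qquad a\in\{0,1\}^n.$$
For $\Psi:\N\to\R_{\geq0}$ put
$$W_\beta(\Psi):=\bigcap_{m=1}^\infty\bigcup_{n=m}^\infty\bigcup_{a\in\{0,1\}^n}\big[X_a(\beta),X_a(\beta)+\Psi(n)\big].$$
We write $\lambda$ for Lebesgue measure, in any dimension. The Borel--Cantelli lemma gives $\lambda(W_\beta(\Psi))=0$ whenever $\sum2^n\Psi(n)<\infty$.

Baker \cite{B1} called $\beta$ \emph{approximation regular} if $W_\beta(\Psi)$ has full measure in $I_\beta$ for every $\Psi$ for which this series diverges. He proved that Garsia numbers have this property, and conjectured that Lebesgue almost every $\beta$ does. The main result of his subsequent paper is the following.

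\begin{thm}[Baker \cite{B2}]\label{Baker}
If $\omega_n\to\infty$, then $W_\beta(\omega_n2^{-n})$ has full measure in $I_\beta$ for Lebesgue almost every $\beta\in(1.497\ldots,2)$.
\end{thm}

A statement about Lebesgue almost every base gives no information on the bases in a prescribed null set, such as a Cantor set. To treat these we use the following class of measures. A finite Borel measure $\nu$ on $\R$ with bounded support is \emph{uniformly perfect} if there are $C\geq1$ and $s\in(0,1]$ such that
\begin{equation}\label{decay}
\nu(B(x,\varepsilon r))\leq C\varepsilon^s\,\nu(B(x,r))\qquad\text{for all }x\in\R\text{ and }r,\varepsilon\in(0,1].
\end{equation}
It is enough to check this for $x$ in the support. Examples are Lebesgue measure on an interval, Ahlfors regular measures of any positive dimension, and non-atomic self-similar and self-conformal measures; see \cite{RS,AO}. Our main result is as follows.

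\begin{thm}\label{Main}
Let $\nu$ be uniformly perfect, and let $\Psi:\N\to\R_{\geq0}$ satisfy $\sum_{n=1}^\infty2^n\Psi(n)=\infty$. Then $W_\beta(\Psi)$ has full Lebesgue measure in $I_\beta$ for $\nu$-almost every $\beta\in(1,2)$.
\end{thm}

Thus in Theorem \ref{Baker} the hypothesis $\omega_n\to\infty$ can be replaced by the necessary condition $\sum\omega_n=\infty$, the interval by all of $(1,2)$, and Lebesgue measure on the bases by any uniformly perfect measure.

We deduce Theorem \ref{Main} from a counting result. Let $\mu_\beta$ be the Bernoulli convolution, that is, the law of $\sum_{i\ge1} a_i\beta^{-i}$ for independent fair digits. Put
$$\mathcal N_\beta(x,N):=\sum_{n=1}^N\#\{a\in\{0,1\}^n:0\leq x-X_a(\beta)\leq\Psi(n)\},\qquad S(N):=\sum_{n=1}^N2^n\Psi(n).$$

\begin{thm}\label{Counting}
Let $\nu$ be uniformly perfect, and suppose that $\Psi(n)\to0$ and $S(N)\to\infty$. For $\nu$-almost every $\beta\in(1,2)$ the measure $\mu_\beta$ has a density $f_\beta$ that is positive $\lambda$-almost everywhere on $I_\beta$, and there is $\gamma>0$ such that
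$$\mathcal N_\beta(x,N)=\sum_{n=1}^N2^n\mu_\beta\big([x-\Psi(n),x]\big)+O_{\beta,x}\big(S(N)^{1-\gamma}\big)$$
for $\lambda$-almost every $x$. In particular $\mathcal N_\beta(x,N)/S(N)\to f_\beta(x)$ for $\lambda$-almost every $x$.
\end{thm}

\begin{cor}
Let $\nu$ be the natural measure on the middle third Cantor set in $[1,2]$. For $\nu$-almost every $\beta$ and $\lambda$-almost every $x\in I_\beta$, the inequalities
$$0\leq x-\sum_{i=1}^n\frac{a_i}{\beta^i}\leq\frac1{2^n\,n\log n}$$
have infinitely many solutions. The number of solutions with $2\le n\leq N$ is asymptotic to $f_\beta(x)\log\log N$.
\end{cor}

In Theorem \ref{Main}, as in Theorem \ref{Baker}, the exceptional set of bases depends on the approximating function. One exceptional set serves for a large class of functions.

\begin{thm}\label{Uniform}
Let $\nu$ be uniformly perfect. For $\nu$-almost every $\beta\in(1,2)$ and every $\varepsilon>0$ there is a set $B\subseteq\N$ of upper density greater than $1-\varepsilon$ such that $W_\beta(\Psi)$ has full measure in $I_\beta$ for every $\Psi$ with $\sum_{n\in B}2^n\Psi(n)=\infty$.
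\end{thm}

\begin{remark}
Some hypothesis on $\nu$ is needed. If $\beta$ is a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$, then the number of distinct level $n$ sums is exponentially smaller than $2^n$, and $\lambda(W_\beta(2^{-n}))=0$. These bases are dense \cite{B2}.
\end{remark}

Theorems \ref{Main}, \ref{Counting} and \ref{Uniform} are proved in Section 2. Section 3 gives their consequences for Hausdorff measure.

We end the introduction with an account of related work. Theorem \ref{Baker} rests on a pair correlation estimate of Benjamini and Solomyak \cite{BS}, and the constant $1.497\ldots$ comes from transversality. On the same interval, and again for Lebesgue almost every base, Baker \cite{B3} later obtained full measure for two-sided approximation at rates such as $2^{-n}/n$. His hypotheses are a mild regularity condition and divergence of the series over every set of upper density close to $1$, and Theorem \ref{Uniform} is modelled on his result. Related shrinking target problems are studied in \cite{BK}. Persson and Reeve \cite{PR1,PR2} found the dimension of the two-sided analogue of $W_\beta(2^{-\alpha n})$ for Lebesgue almost every $\beta$.

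The absolute continuity in Theorem \ref{Counting} is not new. Solomyak \cite{So} proved it for Lebesgue almost every $\beta$, and Shmerkin \cite{Sh} outside a set of dimension zero. However, $\mu_\beta$ describes the level $n$ sums only down to the scale $\beta^{-n}$, whereas we need the much smaller scale $2^{-n}$.

Uniformly perfect measures have Fourier decay outside a very small set of frequencies; see Rossi and Shmerkin \cite{RS}, and Algom and Orponen \cite{AO} for measures on curves. Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} recently proved projection theorems for Hausdorff dimension in which the direction is chosen from such a measure. Our first tool, Proposition \ref{orth}, belongs to this circle of ideas, and we prove it directly. Its form and its induction on scales follow the decoupling inequalities of \cite{Wo,BD}, and the use of narrow frequency bands goes back to \cite{PS}. Decoupling was applied to projections without transversality in \cite{GGW}. Estimates of this kind lose a factor $2^{\delta n}$, which is harmless for dimension but too large for a Khintchine theorem. The main new step is the removal of this loss in Section \ref{noloss}.

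\section{Proof of Theorem \ref{Main}}

\subsection{Normalisation and notation}
It suffices to consider bases in a fixed compact interval $J=[\beta_-,\beta_+]\subset(1,2)$. Let $\pi:\R\to J$ be the map that folds the line onto $J$ by repeated reflection in the endpoints. For $x\in J$, the set $\pi^{-1}B(x,r)$ is the union of the balls of radius $r$ about the points of $\pi^{-1}(x)$, and these have bounded overlap for $r\le1$. Hence $\pi\nu$ is uniformly perfect. Since $\nu|_J\leq\pi\nu$, we may and do assume that $\nu$ is a probability measure on $J$.

We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ if also $B\lesssim A$. Unless stated otherwise, constants may depend on $\nu$, $J$ and the exponents fixed below, but not on levels or scales. We put $e(x)=e^{2\pi ix}$. The concentric dilate of an interval $I$ by a factor $c$ is denoted $cI$.

\begin{lemma}\label{sublevel}
If $I$ is an interval of length at most $1$ and $Q\neq0$ is a real polynomial of degree at most $k$, then for all $\varepsilon>0$
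$$\nu\{\beta\in I:|Q(\beta)|\leq\varepsilon\sup\nolimits_I|Q|\}\lesssim\varepsilon^{s/k}\nu(3I).$$
The constant depends only on $k$ and the constants in \eqref{decay}.
\end{lemma}

\begin{proof}
The set is a union of $O(k)$ intervals $I'$. Since $\sup_I|Q|\lesssim(|I|/|I'|)^k\sup_{I'}|Q|$, each has length $O(\varepsilon^{1/k}|I|)$. Now apply \eqref{decay}.
\end{proof}

Fix a Schwartz function $\varphi$ on $\R$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi(x)=\varphi(x)-\frac12\varphi(x/2)$, so that $\widehat\psi$ is supported in $\{1/2\leq|\xi|\leq2\}$.

Throughout, $q=1+p$ with $p>0$ small. For a finite measure $\m$ on $\R^d$ let $[\m]:=\sum_D\m(D)^q$, where $D$ runs over the unit lattice cubes. For each fixed $R>0$,
\begin{equation}\label{equiv}
[\m]\asymp\int\m\big(y+[-R,R]^d\big)^p\,d\m(y)\asymp\|\m*\varphi^{\otimes d}\|_q^q.
\end{equation}
The first relation follows by comparing neighbouring cubes. So does the bound $\|\m*\chi\|_q^q\lesssim[\m]$ for any bounded, rapidly decreasing $\chi$. For the remaining inequality, take a Schwartz function $\chi\geq 1_{[-1,1]^d}$ with $\widehat\chi$ supported in $[-1,1]^d$. Then $[\m]\leq\|\m*\chi\|_q^q$ and $\m*\chi=\m*\varphi^{\otimes d}*\chi$.

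By \eqref{equiv}, $[\m]$ changes by a bounded factor if $\m$ is translated, if its mass is moved by bounded distances, or if we apply a bounded linear map with bounded inverse.

\subsection{An orthogonality inequality}
Fix $k\geq1$, and identify the space $\mathcal P$ of real polynomials of degree at most $k$ with $\R^{k+1}$ through their coefficients. Define
$$(T_{\beta,\tau}Q)(z):=Q(\beta+2^{-\tau}z),\qquad |Q|_{\beta,\tau}:=\max_{1\leq j\leq k}2^{-j\tau}\frac{|Q^{(j)}(\beta)|}{j!}.$$
The second notation will also be used for smooth functions. The linear map $T_{\beta,\tau}$ has determinant $2^{-K\tau}$, where $K=k(k+1)/2$. The zeroth coordinate of $T_{\beta,\tau}Q$ is $Q(\beta)$, and the largest modulus of the others is $|Q|_{\beta,\tau}$.

\begin{prop}\label{orth}
Let $\delta>0$. For all sufficiently small $p>0$ the following holds. If $\m$ is a finite measure on $\mathcal P$, $\tau\geq\tau'\geq0$ are integers, $I$ is an interval of length $2^{-\tau'}$ and $\beta_0\in I$, then
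$$\int_I\big\|(T_{\beta,\tau}\m)*(\psi\otimes\varphi^{\otimes k})\big\|_q^q\,d\nu(\beta)\lesssim2^{\delta p(\tau-\tau')}\,\nu(9I)\,[T_{\beta_0,\tau'}\m].$$
\end{prop}

The next two lemmas will be applied to rescaled copies of our measure. In them, $I$ is a half-open interval of length $1$, and $\nu$ is any measure satisfying \eqref{decay} with $\nu(3I)\leq1$. Their implied constants depend only on $k$ and the constants in \eqref{decay}. For $H\geq1$ put $\|y\|_H=\max(|y_0|/H,|y_1|,\dots,|y_k|)$.

\begin{lemma}\label{level}
Given $\varepsilon,\delta\in(0,1)$ there are $H\geq2$ and $L_0$ such that the following holds for all integers $L\geq L_0$ and all $1/2\leq|\xi|\leq2$. Let $v_z:\R^{k+1}\to\mathbb C$, $z\in I$, be a measurable family of functions that are bounded by $1$ and $1$-Lipschitz for $\|\cdot\|_H$. Put $g(Q,z)=e(\xi Q(z))\,v_z(T_{z,L}Q)$. Then
$$\lambda\Big\{Q:\Big|\int_Ig(Q,z)\,d\nu(z)\Big|>\varepsilon\Big\}\leq2^{\delta L}\int_I\lambda\{y:|v_z(y)|\geq\varepsilon/4\}\,d\nu(z).$$
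\end{lemma}

\begin{proof}
We shall choose a large number $\Lambda$, then $H=2^\ell\geq4/\varepsilon$ with $\ell\in\N$, and then $L_0$. Let $E$ be the set on the left. Divide $I$ into $2^j$ equal intervals, let $I_j(z)$ be the one containing $z$, and let $g_j(Q,z)$ be the $\nu$-average of $g(Q,\cdot)$ over $I_j(z)$. For each $Q$ the sequence $g_0,\dots,g_L,g$ is a martingale bounded by $1$.

Call $j\in\{0,\dots,L-1\}$ \emph{good} for $(Q,z)$ if
$$j\leq L-\ell,\qquad \nu(3I_j(z))\leq\Lambda\,\nu(I_j(z)),\qquad \int_{I_j(z)}|g_{j+\ell}(Q,\cdot)-g_j(Q,\cdot)|^2\,d\nu\leq \frac{\nu(I_j(z))}{H^2},$$
and \emph{bad} otherwise. The tripled intervals of one generation have overlap $3$, and martingale differences are orthogonal. So the integral over $z\in I$ of the number of bad $j$ is at most $\ell+3L/\Lambda+\ell H^2$. This is at most $4L/\Lambda$ for large $L$.

Let $Q\in E$, and stop the martingale when its modulus first drops below $\varepsilon/2$. Since its integral exceeds $\varepsilon$ in modulus, it is never stopped on a set of measure at least $\varepsilon/2$. Let $Z_Q$ be the set of $z$ for which it is never stopped and at most $L':=16L/(\varepsilon\Lambda)$ indices are bad. Then $\nu(Z_Q)\geq\varepsilon/4$, and hence
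\begin{equation}\label{fubini}
\lambda(E)\leq\frac4\varepsilon\int_I\lambda\{Q\in E:z\in Z_Q\}\,d\nu(z).
\end{equation}

Fix $z$, and tile $\R^{k+1}$ by boxes of dimensions $1\times H^{-1}\times\dots\times H^{-1}$. Sort the $Q\in E$ with $z\in Z_Q$ into classes, according to their set of bad indices and the box containing $T_{z,L}Q$. Every box that occurs meets $\{|v_z|\geq\varepsilon/2\}$, so it lies in $\{|v_z|\geq\varepsilon/4\}$. We claim that if $Q,Q'$ are in the same class, $R=Q'-Q$, and $j$ is good, then
\begin{equation}\label{nobranch}
|R|_{z,j+1}\leq1\quad\Longrightarrow\quad|R|_{z,j}\leq1.
\end{equation}

Suppose not. Then $1<|R|_{z,j}\leq2^k$ and $|R(z)|\leq1$. So on $I_j(z)$ the polynomial $R$ is $O(1)$, has oscillation $\gtrsim1$, and varies by $O(1/H)$ on each subinterval of generation $j+\ell$. As $j\leq L-\ell$, we also have $\|T_{z',L}R\|_H\lesssim1/H$ for $z'\in I_j(z)$. It follows that on $I_j(z)$
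$$g(Q',\cdot)=e(\xi R)\,g(Q,\cdot)+O(1/H),\qquad g_{j+\ell}(Q',\cdot)=e(\xi R)\,g_{j+\ell}(Q,\cdot)+O(1/H).$$
Let $\nu_j$ be the normalised restriction of $\nu$ to $I_j(z)$. Since $j$ is good for both polynomials, we may replace $g_{j+\ell}$ by $g_j$ at a cost $O(1/H)$ in $L^2(\nu_j)$. The functions $g_j$ are constant on $I_j(z)$, and $|g_j(Q,z)|\geq\varepsilon/2$. Thus for some constant $w$,
$$\|e(\xi R)-w\|_{L^2(\nu_j)}\lesssim\frac1{\varepsilon H}.$$
On the other hand, where $|e(\xi R)-w|\leq\rho$, the polynomial $R$ is within $O(\rho)$ of one of $O(1)$ values. By Lemma \ref{sublevel} this set has $\nu_j$-measure $O(\Lambda\rho^{s/k})$, which is at most $1/2$ for a suitable $\rho=\rho(\Lambda)>0$. The norm above is therefore at least $\rho/2$. For large $H$ this is a contradiction, and \eqref{nobranch} follows.

A class has diameter at most $1$ for the seminorm $|\cdot|_{z,L}$. Let $j$ decrease from $L-1$ to $0$, and keep the class divided into pieces of diameter at most $1$ for $|\cdot|_{z,j}$. By \eqref{nobranch} no division is needed when $j$ is good. When $j$ is bad it suffices to divide each piece into $2^{k^2}$ parts. Each final piece has volume at most $1$. Hence
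$$\lambda\{Q\in E:z\in Z_Q\}\leq H^k\,\lambda\{|v_z|\geq\varepsilon/4\}\sum_{i\leq L'}\binom Li2^{k^2i}.$$
If $\Lambda$ is large in terms of $\varepsilon$, $\delta$ and $k$, the sum is at most $2^{\delta L/2}$. The lemma follows from \eqref{fubini} once $4H^k/\varepsilon\leq2^{\delta L/2}$.
\end{proof}

Let $\Gamma=2^{k+3}$. Fix a Schwartz function $\chi$ on $\R^{k+1}$ such that $\widehat\chi=1$ on $[-1,1]\times[-\Gamma,\Gamma]^k$ and $\widehat\chi=0$ outside the double of this box. Put
$$\chi_\xi(y):=e(\xi y_0)\,H^{-1}\chi(y_0/H,y_1,\dots,y_k).$$
For a function $f$ on $\mathcal P$, let $T_{z,L}f$ denote the density of the image of $f\,d\lambda$.

\begin{lemma}\label{step}
Let $\delta\in(0,1)$. For every sufficiently small $p>0$ there are $H\geq2$ and an integer $L\geq2/(\delta p)$ such that, for all $1/2\leq|\xi|\leq2$ and $f\in L^q(\mathcal P)$,
$$\int_I\|(T_{z,L}f)*\chi_\xi\|_q^q\,d\nu(z)\leq2^{2\delta pL}\|f\|_q^q.$$
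\end{lemma}

\begin{proof}
Let $r=q/p\geq2$ be the dual exponent, and let $\widetilde\chi_\xi(y)=\overline{\chi_\xi(-y)}$. By duality we must show that for every measurable family $u_z\in L^r(\R^{k+1})$,
\begin{equation}\label{dual}
F(Q):=\int_I(u_z*\widetilde\chi_\xi)(T_{z,L}Q)\,d\nu(z)\quad\text{satisfies}\quad\|F\|_r^r\leq2^{2\delta L}\int_I\|u_z\|_r^r\,d\nu(z).
\end{equation}
Write $(u_z*\widetilde\chi_\xi)(y)=e(\xi y_0)v_z(y)$. Let $h_z$ be a sufficiently large constant multiple of $|u_z|*H^{-1}(1+\|\cdot\|_H)^{-k-2}$. Then $|v_z|\leq h_z$, $\|h_z\|_r\lesssim\|u_z\|_r$, and
$$|v_z(y)-v_z(y')|+|h_z(y)-h_z(y')|\lesssim\|y-y'\|_H\,h_z(y)\qquad\text{if }\|y-y'\|_H\leq1.$$

Let $\varepsilon\in(0,1)$ and $\alpha>0$, and put $v_z^\alpha=v_z\cdot\min\big(1,(2-\varepsilon h_z/\alpha)_+\big)$. There is a constant $C_1\geq1$ such that $\varepsilon v_z^\alpha/(C_1\alpha)$ is bounded by $1$ and $1$-Lipschitz. Moreover $|v_z-v_z^\alpha|\leq h_z1_{\{h_z>\alpha/\varepsilon\}}$. Let $H$ and $L_0$ be given by Lemma \ref{level} for the parameters $\varepsilon/C_1$ and $\delta$. We apply that lemma to the contribution of $v_z^\alpha$, and Markov's inequality to the rest. For $L\geq L_0$ this gives
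$$\lambda\{|F|>2\alpha\}\leq\int_I\Big(2^{\delta L}\lambda\{h_z\geq\alpha/4\}+\frac{2^{KL}}\alpha\int_{\{h_z>\alpha/\varepsilon\}}h_z\,d\lambda\Big)d\nu(z).$$
Multiply by $2^rr\alpha^{r-1}$ and integrate over $\alpha$. We obtain
$$\|F\|_r^r\leq C_2^r\big(2^{\delta L}+\varepsilon^{r-1}2^{KL}\big)\int_I\|u_z\|_r^r\,d\nu(z),$$
where $C_2\geq2$ is independent of $\varepsilon$, $H$, $L$ and $r$.

Now take $C_3=\delta^{-1}\log_2(2C_2)$, $\varepsilon=2^{-4KC_3}$ and $L=\lceil C_3r\rceil$. The number $\varepsilon$ does not depend on $p$, so $L\geq L_0$ if $p$ is small. We have $\varepsilon^{r-1}2^{KL}\leq1$, $(2C_2)^r\leq2^{\delta L}$ and $\delta pL\geq2$. This proves \eqref{dual} and the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orth}]
It suffices to prove the inequality with $3\delta$ in place of $\delta$, for $\delta<1$. Take $H$ and $L$ from Lemma \ref{step}, with $p$ so small that $L\geq2k+2$.

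Choose finitely many Schwartz functions $\phi_\xi$ on $\R$, indexed by points with $1/2\leq|\xi|\leq2$, such that $\widehat\phi_\xi$ is supported in $[\xi-1/H,\xi+1/H]$ and $\sum_\xi\widehat\phi_\xi=1$ on the support of $\widehat\psi$. Let $\m_\xi$ be the convolution of $\m$ with $\phi_\xi$ along the line of constant polynomials. This operation commutes with each $T_{\beta,\tau}$. Taking Fourier transforms shows that
$$(T_{\beta,\tau}\m)*(\psi\otimes\varphi^{\otimes k})=\sum_\xi(T_{\beta,\tau}\m_\xi)*\chi_\xi*(\psi\otimes\varphi^{\otimes k}).$$
So it is enough to fix $\xi$ and bound the integral of $\Phi(\beta,\tau):=\|(T_{\beta,\tau}\m_\xi)*\chi_\xi\|_q^q$.

Let $I'$ be a dyadic interval of length $2^{-j}\le1$, and let $\beta'\in3I'$. For $\beta\in I'$ we have $T_{\beta,j+L}=T_{z,L}T_{\beta',j}$, where $z=2^j(\beta-\beta')\in[-2,2]$. The function $f=(T_{\beta',j}\m_\xi)*\chi_\xi$ has the same Fourier transform as $T_{\beta',j}\m_\xi$ on $\R\times[-\Gamma,\Gamma]^k$. The transpose of $T_{z,L}$ maps the support of $\widehat\chi_\xi$ into this set, because for $\zeta$ in that support and $1\leq l\leq k$,
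$$\Big|\sum_{i=0}^l\binom li z^{l-i}2^{-iL}\zeta_i\Big|\leq3\cdot2^k+2\Gamma\cdot3^k2^{-L}\leq\Gamma.$$
Hence $(T_{\beta,j+L}\m_\xi)*\chi_\xi=(T_{z,L}f)*\chi_\xi$. Apply Lemma \ref{step} to the image of $\nu/\nu(3I')$ under $\beta\mapsto z$, and then average over $\beta'\in3I'$. This gives
$$\int_{I'}\Phi(\beta,j+L)\,d\nu(\beta)\leq2^{2\delta pL}\int_{3I'}\Phi(\beta',j)\,d\nu(\beta').$$
Sum over the intervals $I'$ that meet a given interval $Y$, and use $3\leq2^{\delta pL}$. We get
$$\int_Y\Phi(\cdot,j+L)\,d\nu\leq2^{3\delta pL}\int_{Y'}\Phi(\cdot,j)\,d\nu,$$
where $Y'$ is the $2^{1-j}$-neighbourhood of $Y$.

Start with $Y=I$ and $j+L=\tau$, and iterate until a scale $\tau''\in[\tau',\tau'+L)$ is reached. All the neighbourhoods lie in $9I$. On that interval $\Phi(\beta,\tau'')\lesssim[T_{\beta,\tau''}\m]\lesssim[T_{\beta_0,\tau'}\m]$, which completes the proof.
\end{proof}

\subsection{Counting close level $n$ sums}
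Each derivative of $X_a$ is bounded on $J$, uniformly in $a$ and $n$. In place of transversality we use the following consequence of compactness. Arguments of this kind are standard; compare \cite{Ho}.

\begin{lemma}\label{sep}
There are $0<\theta\leq\eta<1/4$ with $\log_2\beta_+<1-3\eta$ such that the following holds with $k=\lceil2/\theta\rceil$. Let $a,b\in\{0,1\}^n$, $P=X_a-X_b$, $\beta\in J$, $t\geq0$ and $0\le\tau\leq\theta t+2$. If $|P(\beta)|\leq2^{-t}$ and $|P|_{\beta,\tau}\leq2^{-t}$, then $a$ and $b$ agree in their first $\min(n,(1+2\eta)t-O(1))$ digits.
\end{lemma}

\begin{proof}
The functions $g(\beta)=\pm1+\sum_{i\geq1}c_i\beta^{-i}$ with $c_i\in\{-1,0,1\}$ form a compact family of non-zero analytic functions on $\{|\beta|>1\}$. So there is $k_0\geq1$ such that $\max_{0\le j\leq k_0}|g^{(j)}(\beta)|\geq1/k_0$ for all such $g$ and all $\beta\in J$. Otherwise some limit function would vanish to infinite order at a point of $J$.

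Choose $\eta\in(0,1/4)$ with $\log_2\beta_+<1-3\eta$, and let $\theta=\eta/k_0$. Suppose that $a$ and $b$ first differ at the index $m$. Then $\beta^mP(\beta)$ belongs to the family, and so
$$2^{-(1-3\eta)m}\lesssim m^{-k_0}\beta^{-m}\lesssim\max_{0\le j\leq k_0}|P^{(j)}(\beta)|\lesssim2^{k_0\tau-t}\lesssim2^{-(1-\eta)t}.$$
It remains to note that $(1-\eta)/(1-3\eta)\geq1+2\eta$.
\end{proof}

With $\eta$, $\theta$ and $k$ as in Lemma \ref{sep}, we now fix
$$\sigma=\frac sk,\qquad\kappa=\frac{\sigma\theta}3,\qquad c_0=\frac{\log_2\beta_-}{32},\qquad\delta=\frac{\sigma\kappa c_0}{20}.$$
We then fix $p\leq1/8$ so small that Proposition \ref{orth} holds for this $\delta$, in degrees $1$ and $k$, with both $p$ and $2p$. Put $U=\lfloor c_0n\rfloor$. In this subsection and the next we may assume that $n$ is large.

We keep track of the level $n$ sums together with their derivatives. For real $t,u\geq0$ let $\m^{t,u}_{\beta,n}$ be the law of $(2^tX_a(\beta),2^uX_a'(\beta))$, where $a$ is uniform in $\{0,1\}^n$. Define
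\begin{align*}
A_n(\beta;t,u)&:=\frac1{2^n}\sum_a\Big(\frac1{2^n}\#\big\{b:|X_a(\beta)-X_b(\beta)|\leq2^{-t},\ |X_a'(\beta)-X_b'(\beta)|\leq2^{-u}\big\}\Big)^p,\\
G_n(\beta;t,u)&:=\big\|\m^{t,u}_{\beta,n}*(\psi\otimes\varphi)\big\|_q^q.
\end{align*}
Let $A_n(t,u)$ and $G_n(t,u)$ be the integrals of these functions with respect to $\nu$.

By \eqref{equiv} we have $A_n(\beta;t,u)\asymp[\m^{t,u}_{\beta,n}]$. The quantity $A_n(\beta;t,u)$ is non-increasing in $t$ and $u$, and changes by a bounded factor when they change by $O(1)$. It is at least $2^{-pn}$. By H\"older's inequality it is also $\gtrsim2^{-p(t+u)}$.

The identity $2^t\varphi(2^tx)-2^{t-1}\varphi(2^{t-1}x)=2^t\psi(2^tx)$, together with \eqref{equiv} and the triangle inequality, gives for integers $t_1\geq t_0\geq0$
\begin{equation}\label{LP}
\big(2^{pt_1}A_n(t_1,u)\big)^{1/q}\lesssim\big(2^{pt_0}A_n(t_0,u)\big)^{1/q}+\sum_{t_0<t\leq t_1}\big(2^{pt}G_n(t,u)\big)^{1/q}.
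\end{equation}

\begin{lemma}\label{high}
For integers $t,u,u'$ with $0\leq u\leq u'\leq t/8$,
\begin{align}
G_n(t,u)&\lesssim2^{\delta p(u'-u)}A_n(t,u'),\label{local}\\
G_n(t,u)&\lesssim2^{\delta pt}\big(2^{-pn}+2^{-(1+2\eta)pt}\big).\label{global}
\end{align}
\end{lemma}

\begin{proof}
Let $\tau=t-u$. For \eqref{local} take $d=1$ and $\tau'=t-u'$. For \eqref{global} take $d=k$ and $\tau'=\lceil\theta t\rceil$. Let $I$ be a dyadic interval of length $2^{-\tau'}$ and let $\beta_0\in I\cap J$. Let $Q_a$ be the Taylor polynomial of degree $d$ of $2^tX_a$ at $\beta_0$, and let $\m$ be the law of $Q_a$. In both cases Taylor's theorem gives, for $\beta\in I\cap J$,
$$T_{\beta,\tau}Q_a=\big(2^tX_a(\beta),2^uX_a'(\beta),0,\dots,0\big)+O(2^{-3t/4}).$$
Moving the atoms of a probability measure by $O(\varepsilon)$ changes its convolution with a Schwartz function by $O(\varepsilon)$ in $L^q$. So Proposition \ref{orth} gives
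$$\int_IG_n(\beta;t,u)\,d\nu(\beta)\lesssim\nu(9I)\Big(2^{\delta p(\tau-\tau')}[T_{\beta_0,\tau'}\m]+2^{-3t/4}\Big).$$

In the first case $T_{\beta_0,\tau'}\m=\m^{t,u'}_{\beta_0,n}$. For $\beta\in9I\cap J$ this differs from $\m^{t,u'}_{\beta,n}$ by a bounded shear and bounded displacements, so $[T_{\beta_0,\tau'}\m]\asymp A_n(\beta;t,u')$. In the second case Lemma \ref{sep} shows that $T_{\beta_0,\tau'}\m$ gives mass $O(2^{-n}+2^{-(1+2\eta)t})$ to each unit cube. Now sum over $I$. The term $2^{-3t/4}\leq2^{-2pt}$ is absorbed in both cases.
\end{proof}

The next lemma says that two close sums rarely come much closer. It is a version of Kaufman's argument for projections \cite{Ka}.

\begin{lemma}\label{rare}
Let $\theta t\leq\tau\leq t$, $0\leq u\leq t-\tau$, $2^{-t}\leq\varepsilon\leq1$ and $i\in\{0,1\}$. Let $\mathcal B(a,\beta)$ be the set of $b$ for which $P=X_a-X_b$ satisfies
$$|P(\beta)|\leq2^{-t},\qquad2^{-t-2k}<|P|_{\beta,\tau}\leq2^{-t},\qquad2^{-i\tau}|P^{(i)}(\beta)|\leq\varepsilon2^{-t}.$$
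Then
$$\int\frac1{2^n}\sum_a\Big(\frac{\#\mathcal B(a,\beta)}{2^n}\Big)^pd\nu(\beta)\lesssim\varepsilon^{\sigma p}A_n(t,u).$$
\end{lemma}

\begin{proof}
Tile $\R$ by intervals $I$ of length $2^{-\tau}$, and let $\mathcal B(a,I)=\bigcup_{\beta\in I\cap J}\mathcal B(a,\beta)$. Suppose that $b\in\mathcal B(a,\beta_0)$ with $\beta_0\in I\cap J$, and let $Q$ be the Taylor polynomial of degree $k$ of $P$ at $\beta_0$. On $3I\cap J$ we have
$$|P-Q|+2^{-\tau}|P'-Q'|\lesssim2^{-(k+1)\tau}\leq2^{-2t}\leq\varepsilon2^{-t}.$$
Also $\sup_I2^{-i\tau}|Q^{(i)}|\asymp2^{-t}$. So Lemma \ref{sublevel} gives $\nu\{\beta\in I:b\in\mathcal B(a,\beta)\}\lesssim\varepsilon^\sigma\nu(3I)$. By H\"older's inequality,
$$\int_I(\#\mathcal B(a,\beta))^p\,d\nu\leq\nu(I)^{1-p}\Big(\int_I\#\mathcal B(a,\beta)\,d\nu\Big)^p\lesssim\varepsilon^{\sigma p}\,\nu(3I)\,(\#\mathcal B(a,I))^p.$$
Finally, every $b\in\mathcal B(a,I)$ satisfies $|P|\lesssim2^{-t}$ and $|P'|\lesssim2^{\tau-t}\leq2^{-u}$ throughout $3I\cap J$. Summing over $a$ and $I$ proves the lemma.
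\end{proof}

We now show that prescribing the derivative gives a definite gain.

\begin{lemma}\label{rough}
If $u\in[0,U]$ is an integer and $8u\leq t\leq n$, then
$$A_n(t,u)\lesssim2^{-p(t+2\kappa u)}+2^{-(1-\delta)pn}.$$
\end{lemma}

\begin{proof}
We first prove that, for every $n$,
\begin{equation}\label{coarse}
A_n(t,0)\lesssim2^{-pt}\quad\text{and}\quad A_n(t,t)\lesssim2^{-(1+3\kappa)pt}\qquad\text{if }t\leq n/(1+\eta).
\end{equation}
In this range \eqref{global} gives $2^{pt}G_n(t,0)\lesssim2^{-(\eta-\delta)pt}$, so the first bound follows from \eqref{LP}.

For the second we may take $t$ to be a large integer. Given a pair $a,b$ counted in $A_n(\beta;t,t)$, let $\tau$ be the least integer with $\tau\geq\theta t$ and $|X_a-X_b|_{\beta,\tau}\leq2^{-t}$. Then $\tau\leq t$. Since $x\mapsto x^p$ is subadditive, we can treat the values of $\tau$ separately. By Lemma \ref{sep}, the value $\lceil\theta t\rceil$ contributes $O(2^{-(1+\eta)pt})$. By Lemma \ref{rare} with $i=1$, $\varepsilon=2^{-\tau}$ and $u=0$, each larger value contributes $O(2^{-\sigma p\tau}A_n(t,0))$. As $\sigma\theta=3\kappa\leq\eta$, this proves \eqref{coarse}. The same proof applies with $2p$ in place of $p$.

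Next let $1\leq u\leq U$, and put $m=m(\beta)=\lceil u/\log_2\beta\rceil$. Splitting a word after $m$ digits gives $X_{ww'}=X_w+\beta^{-m}X_{w'}$. The second term and its derivative are $O(u2^{-u})$, and $\beta^{-m}\asymp2^{-u}$. Group the words $w$ according to the lattice square of side $2^{-u}$ that contains $(X_w(\beta),X_w'(\beta))$. This writes $\m^{8u,u}_{\beta,n}$ as a sum of measures, of which $O(u^2)$ charge any unit square. If a group has probability $\rho$, then by Minkowski's inequality its measure $\m'$ satisfies $[\m']\lesssim\rho^qA_{n-m}(\beta;7u,0)$. Therefore
$$A_n(\beta;8u,u)\lesssim u^2A_m(\beta;u,u)\,A_{n-m}(\beta;7u,0).$$

The integer $m$ takes $O(u)$ values, all of which satisfy $u\leq m/(1+\eta)$ and $7u\leq(n-m)/(1+\eta)$. By Jensen's inequality, the square of each of the last two factors is at most the corresponding quantity with exponent $2p$. Summing over $m$ and using the Cauchy--Schwarz inequality and \eqref{coarse}, we get
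$$A_n(8u,u)\lesssim u^32^{-(8+3\kappa)pu}\lesssim2^{-(8+2\kappa)pu}.$$
The final bound also holds for $u=0$. The lemma now follows from \eqref{LP} with $t_0=8u$ and \eqref{global}, since $8(2\eta-\delta)\geq2\kappa$.
\end{proof}

\subsection{Removing the exponential loss}\label{noloss}
Lemma \ref{rough} gives $2^{pn}A_n(n,0)\lesssim2^{\delta pn}$, and we need the bound $O(1)$. For $h\in\{\kappa,2\kappa\}$ let
$$\Omega_h:=\max_{v\in\{0,\dots,U\}}2^{pn}A_n(n-hv,v).$$
By monotonicity and Lemma \ref{rough},
\begin{equation}\label{apriori}
1\leq\Omega_\kappa\leq\Omega_{2\kappa}\lesssim2^{\delta pn}.
\end{equation}
We shall prove that $\Omega_\kappa\lesssim\Omega_\kappa^{1/2}$. The next lemma shows that beyond the line $t+\kappa u=n$, the contribution of pairs $a\neq b$ decays at a rate that does not depend on $\delta$. We therefore need to use \eqref{local} for only $O(\log\Omega_\kappa)$ scales past this line, and that costs a small power of $\Omega_\kappa$.

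\begin{lemma}\label{beyond}
Let $h\in\{\kappa,2\kappa\}$, let $u\in[0,U]$ be an integer, and let $n-hu\leq t\leq n$. Then
$$2^{pn}A_n(t,u)\lesssim1+\Omega_h\big(2^{-\sigma p(t+hu-n)}+n\,2^{-\sigma p(t+hU-n)}\big).$$
\end{lemma}

\begin{proof}
The pairs with $a=b$ account for the term $1$. For integers $v\geq u$ put $t_v=n-h\min(v,U)$ and $\tau_v=t_v-v$. Then $n/(1+\eta)\leq t_v\leq t$ and $1\le\tau_v-\tau_{v+1}\leq2$. Let $a\neq b$ be a pair counted in $A_n(\beta;t,u)$, let $P=X_a-X_b$, and consider the inequality
\begin{equation}\label{Cv}
|P|_{\beta,\tau_v}\leq2^{-t_v}.
\end{equation}
It holds for $v=u$, because $|P'(\beta)|\leq2^{-u}$ and $2\tau_u-t_u\geq n/2$. By Lemma \ref{sep} it fails for the first $v$ with $\tau_v\leq\theta t_v+2$. So there is $v\in[u,n]$ with $\tau_v\geq\theta t_v$ such that \eqref{Cv} holds for $v$ and fails for $v+1$. For this $v$ we have $|P|_{\beta,\tau_v}>2^{-t_v-2k}$.

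Apply Lemma \ref{rare} with $(t_v,\tau_v,\min(v,U))$ in place of $(t,\tau,u)$, and with $i=0$ and $\varepsilon=2^{t_v-t}$. This gives
$$A_n(t,u)\lesssim2^{-pn}+\sum_{v=u}^n2^{-\sigma p(t-t_v)}A_n(t_v,\min(v,U)).$$
Each factor $A_n(t_v,\min(v,U))$ is at most $2^{-pn}\Omega_h$. The coefficients decrease geometrically up to $v=U$ and are constant afterwards, which gives the result.
\end{proof}

\begin{prop}\label{critical}
We have $A_n(n,0)\lesssim2^{-pn}$. For integers $1\leq t\leq n$,
\begin{equation}\label{sharp}
2^{pt}G_n(t,0)\lesssim2^{-p(n-t)/2}+2^{-\eta pt}.
\end{equation}
\end{prop}

\begin{proof}
Write $\Omega=\Omega_\kappa$. We bound each term $2^{pn}A_n(n-\kappa u,u)$ in its definition.

Suppose that $u>U/4$. Lemma \ref{beyond} with $h=2\kappa$, and \eqref{apriori}, give
$$2^{pn}A_n(n-\kappa u,u)\lesssim1+n\,2^{\delta pn-\sigma\kappa pU/4}\lesssim1.$$

Suppose that $u\leq U/4$. Define $y\geq0$ by $2^{\sigma py}=\Omega$. By \eqref{apriori}, $y\leq\delta n/\sigma+O(1)$. Let $t$ be an integer such that $d:=n-\kappa u-t$ lies in $[0,2\delta n]$, and put
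$$u'=u+\Big\lceil\frac{d+y}\kappa\Big\rceil.$$
By the choice of $\delta$ we have $u'-u\leq3c_0n/20+O(1)$, so $u'\leq U/2\leq t/8$. Moreover
$$t+\kappa u'-n\geq y,\qquad t+\kappa U-n\geq y+\kappa U/2.$$
Lemma \ref{beyond} with $h=\kappa$ now gives $A_n(t,u')\lesssim2^{-pn}$. Since $\delta/\kappa\leq\sigma/2\leq1/2$, it follows from \eqref{local} that
\begin{equation}\label{near}
2^{pt}G_n(t,u)\lesssim2^{p(t-n)}\,2^{\delta p(d+y)/\kappa}\leq2^{-\kappa pu}\,2^{-pd/2}\,\Omega^{1/2}.
\end{equation}
For $t_0=\lceil n-\kappa u-2\delta n\rceil$, Lemma \ref{rough} gives $2^{pt_0}A_n(t_0,u)\lesssim2^{-\kappa pu}$. Insert this and \eqref{near} in \eqref{LP}, with $t_1=\lfloor n-\kappa u\rfloor$. The sum is geometric, and we obtain $2^{pn}A_n(n-\kappa u,u)\lesssim\Omega^{1/2}$.

The two cases give $\Omega\lesssim\Omega^{1/2}$, so $\Omega\lesssim1$. The first assertion is the case $u=0$ of this bound. The estimate \eqref{sharp} follows from \eqref{near} if $n-t\leq2\delta n$, and from \eqref{global} otherwise.
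\end{proof}

We can now discard the derivatives. Let $\mu_{\beta,n}$ be the law of $X_a(\beta)$ for $a$ uniform in $\{0,1\}^n$. Let $\Delta_0$ be convolution with $\varphi$, and for integers $t\geq1$ let $\Delta_t$ be convolution with $2^t\psi(2^t\,\cdot)$.

\begin{prop}\label{final}
For $\nu$-almost every $\beta$ the measure $\mu_\beta$ has a density $f_\beta\in L^q$. There are $c\in(0,p/q]$ and measurable functions $M_n\geq0$ with $\sup_n\int M_n^q\,d\nu<\infty$ such that
$$\|\Delta_t(\mu_{\beta,n}-\mu_\beta)\|_q\leq M_n(\beta)\cdot\begin{cases}2^{-c(n-t)}&\text{if }0\leq t\leq n,\\ 2^{(p/q)(t-n)}&\text{if }t>n.\end{cases}$$
\end{prop}

\begin{proof}
Since the $X_a'$ are bounded, for all $t\geq0$ we have
\begin{equation}\label{trivial}
\|\Delta_t\mu_{\beta,n}\|_q^q\lesssim2^{pt}A_n(\beta;t,0).
\end{equation}
For $t\geq1$ let $F=\m^{t,0}_{\beta,n}*(\psi\otimes\varphi)$, so that $\Delta_t\mu_{\beta,n}(x)=2^t\int F(2^tx,y)\,dy$. In the same way, $\|F(\cdot,y)\|_q\lesssim(1+|y|)^{-4}A_n(\beta;t,0)^{1/q}$. Using this for one factor $\|F(\cdot,y)\|_q^{1/2}$ and H\"older's inequality for the other, we find that
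$$\|\Delta_t\mu_{\beta,n}\|_q^q\leq2^{pt}\Big(\int\|F(\cdot,y)\|_q\,dy\Big)^q\lesssim2^{pt}\big(A_n(\beta;t,0)\,G_n(\beta;t,0)\big)^{1/2}.$$
By \eqref{LP} and \eqref{sharp}, $2^{pt}A_n(t,0)\lesssim1$ for $t\leq n$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{oned}
\int\|\Delta_t\mu_{\beta,n}\|_q^q\,d\nu\lesssim2^{-p(n-t)/4}+2^{-\eta pt/2}\qquad(0\leq t\leq n).
\end{equation}

The measure $\mu_\beta$ is obtained from $\mu_{\beta,n}$ by moving mass a distance $O(\beta^{-n})$. Hence
\begin{equation}\label{lip}
\|\Delta_t(\mu_{\beta,n}-\mu_\beta)\|_q\lesssim2^{2t}\beta^{-n}\leq2^{2t-32c_0n}.
\end{equation}
Letting $n\to\infty$ in \eqref{oned} gives $\int\|\Delta_t\mu_\beta\|_q^q\,d\nu\lesssim2^{-\eta pt/2}$. Summing over $t$ shows that $f_\beta$ exists for $\nu$-almost every $\beta$, and that $\int\|f_\beta\|_q^q\,d\nu<\infty$.

Put $c=\eta c_0p/(4q)$. Use \eqref{lip} for $t\leq c_0n$. For $c_0n<t\leq n$, use \eqref{oned} and its limiting form. This gives
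$$\int\|\Delta_t(\mu_{\beta,n}-\mu_\beta)\|_q^q\,d\nu\lesssim2^{-2cq(n-t)}\qquad(0\leq t\leq n).$$
We take $M_n(\beta)^q$ to be a large constant multiple of
$$\sum_{t=0}^n2^{cq(n-t)}\|\Delta_t(\mu_{\beta,n}-\mu_\beta)\|_q^q+2^{pn}A_n(\beta;n,0)+\|f_\beta\|_q^q.$$
Its integral is bounded, by the above and Proposition \ref{critical}. The required inequality is clear for $t\leq n$. For $t>n$ it follows from \eqref{trivial} and the monotonicity of $A_n$.
\end{proof}

\subsection{Proofs of Theorems \ref{Main}, \ref{Counting} and \ref{Uniform}}
Suppose that $\Psi\leq1$, and write $\omega_n=2^n\Psi(n)$. The error made in counting the solutions of level $n$ is
$$E_{\beta,n}(x):=\#\{a\in\{0,1\}^n:0\leq x-X_a(\beta)\leq\Psi(n)\}-2^n\mu_\beta([x-\Psi(n),x]).$$
Thus $E_{\beta,n}=2^n(\mu_{\beta,n}-\mu_\beta)*1_{[0,\Psi(n)]}$.

\begin{lemma}\label{errors}
Let $F\subset\N$ be finite, with $S:=\sum_{n\in F}\omega_n\geq1$. There is a probability vector $(w_n)_{n\in F}$, independent of $\beta$, such that
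$$\Big\|\sum_{n\in F}E_{\beta,n}\Big\|_q^q\lesssim S^{q(1-c)}\sum_{n\in F}w_nM_n(\beta)^q.$$
\end{lemma}

\begin{proof}
Discard the $n$ with $\Psi(n)=0$. Choose integers $t_n\geq0$ with $\Psi(n)\asymp2^{-t_n}$, and put $b_n=\max(\omega_n^{1/q},\omega_n^{1-c})$.

Let $\widetilde\Delta_t=\Delta_{t-1}+\Delta_t+\Delta_{t+1}$, where $\Delta_t=0$ for $t<0$. Then $\widetilde\Delta_t\Delta_t=\Delta_t$. The kernel of $\widetilde\Delta_t$ has integral zero for $t\geq2$, so $\|\widetilde\Delta_t1_{[0,\Psi(n)]}\|_1\lesssim\min(2^{-t_n},2^{-t})$ for all $t\geq0$. Hence $\|\Delta_tE_{\beta,n}\|_q$ is at most a constant times $2^{n-\max(t,t_n)}$ times the bound in Proposition \ref{final}. At $t=t_n$ this product is comparable to $M_nb_n$, and it decreases by a factor at least $2^c$ with each step away from $t_n$. Therefore
$$\|\Delta_tE_{\beta,n}\|_q\lesssim M_n(\beta)\,b_n\,2^{-c|t-t_n|}.$$

For any functions $g_t$ we have $\|\sum_t\widetilde\Delta_tg_t\|_q^q\lesssim\sum_t\|g_t\|_q^q$. This holds for $q=1$ by the triangle inequality, for $q=2$ by Plancherel's theorem, and in between by interpolation. Let $F_t=\{n\in F:t_n=t\}$ and $B_t=\sum_{n\in F_t}b_n$. For each $j\in\mathbb Z$ we obtain, using Jensen's inequality in the last step,
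$$\Big\|\sum_{n\in F}\Delta_{t_n+j}E_{\beta,n}\Big\|_q^q\lesssim2^{-cq|j|}\sum_t\Big(\sum_{n\in F_t}M_nb_n\Big)^q\leq2^{-cq|j|}\sum_{n\in F}B_{t_n}^p\,b_n\,M_n^q.$$
Taking $q$th roots and summing over $j$ gives $\|\sum_{n\in F}E_{\beta,n}\|_q^q\lesssim\sum_{n\in F}B_{t_n}^pb_nM_n^q$.

For $n\in F_t$ we have $\omega_n\asymp2^{n-t}$, so $B_t$ is comparable to its largest term. Since $q(1-c)\geq1$, it follows that
$$\sum_{n\in F}B_{t_n}^pb_n=\sum_tB_t^q\lesssim\sum_{n\in F}b_n^q\leq2S^{q(1-c)}.$$
We take $w_n$ proportional to $B_{t_n}^pb_n$.
\end{proof}

The following fact is due to Mauldin and Simon \cite{MS}. We include the short proof.

\begin{lemma}\label{positive}
If $\mu_\beta$ has a density $f_\beta$, then $f_\beta>0$ $\lambda$-almost everywhere on $I_\beta$.
\end{lemma}

\begin{proof}
Let $Z=\{x\in I_\beta:f_\beta(x)=0\}$. For $a\in\{0,1\}^n$, the measure $\mu_\beta$ dominates $2^{-n}$ times its image under $x\mapsto X_a(\beta)+\beta^{-n}x$. So $Z$ occupies a proportion at most $\lambda(Z)/\lambda(I_\beta)<1$ of the interval $X_a(\beta)+\beta^{-n}I_\beta$. For each $n$ these intervals cover $I_\beta$. Thus $Z$ has no density points, and $\lambda(Z)=0$.
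\end{proof}

\begin{proof}[Proof of Theorem \ref{Counting}]
The assertions about $f_\beta$ are contained in Proposition \ref{final} and Lemma \ref{positive}. After changing finitely many values we may assume that $\Psi\leq1$. If $S(N)\geq1$, then Lemma \ref{errors}, Proposition \ref{final} and Markov's inequality give
\begin{equation}\label{markov}
(\nu\times\lambda)\Big\{(\beta,x):\Big|\sum_{n\leq N}E_{\beta,n}(x)\Big|>S(N)^{1-c/2}\Big\}\lesssim S(N)^{-cq/2}.
\end{equation}

Put $\gamma=cq/4\leq c/2$. Divide the large integers $N$ into the blocks on which $j^{1/\gamma}\leq S(N)<(j+1)^{1/\gamma}$. On the $j$th block the right side of \eqref{markov} is at most $j^{-2}$. By the Borel--Cantelli lemma, for almost every $(\beta,x)$ the asserted formula holds along the first and last elements of the non-empty blocks.

Both $\mathcal N_\beta(x,N)$ and the main term are non-decreasing in $N$. Within a block the main term increases by $O(f_\beta^*(x)S(N)^{1-\gamma})$, where $f_\beta^*$ is the Hardy--Littlewood maximal function of $f_\beta$. This function is finite almost everywhere, so the formula holds for all $N$.

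Finally, since $\Psi(n)\to0$ and $S(N)\to\infty$, the main term equals $(f_\beta(x)+o(1))S(N)$ at every Lebesgue point of $f_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Replacing $\Psi(n)$ by $\min(\Psi(n),2^{-n})$ preserves the divergence of the series and does not enlarge $W_\beta(\Psi)$. Theorem \ref{Counting} then shows, for $\nu$-almost every $\beta$, that $\mathcal N_\beta(x,N)\to\infty$ for $\lambda$-almost every $x\in I_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Uniform}]
By Fatou's lemma, $\liminf_NN^{-1}\sum_{n\leq N}M_n(\beta)^q<\infty$ for $\nu$-almost every $\beta$. Fix such a $\beta$ for which $f_\beta$ exists. If $R$ is large, then $B=\{n:M_n(\beta)\leq R\}$ has upper density greater than $1-\varepsilon$.

Let $\sum_{n\in B}2^n\Psi(n)=\infty$. We may assume that $\Psi(n)\leq2^{-n}$ and that $\Psi$ vanishes outside $B$. By Lemma \ref{errors} with $F=B\cap[1,N]$, the functions $S(N)^{-1}\sum_{n\leq N}E_{\beta,n}$ tend to $0$ in $L^q$, and hence almost everywhere along a subsequence. Along this subsequence $\mathcal N_\beta(x,N)/S(N)\to f_\beta(x)>0$ for almost every $x\in I_\beta$.
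\end{proof}

\begin{remark}
There are two natural stronger statements that we do not prove. The first is that $\nu$-almost every $\beta$ is approximation regular, that is, that one can take $B=\N$ in Theorem \ref{Uniform}. This would follow if $\sup_nM_n(\beta)$ were almost surely finite, but we control $M_n$ only in mean. The second is that the exceptional set in Theorem \ref{Main} has Hausdorff dimension zero. We use \eqref{decay} at all scales, and a Frostman measure on an arbitrary set of positive dimension need not satisfy it.
\end{remark}

\section{The convergence case and Hausdorff measure}

When $\sum2^n\Psi(n)<\infty$, we measure the size of $W_\beta(\Psi)$ by the Hausdorff measures $\mathcal H^d$ with $0<d<1$. We use the mass transference principle of Beresnevich and Velani in the following form.

\begin{thm}[\cite{BV}]\label{MTP}
Let $0<d<1$, and let $B(x_i,r_i)$ be balls in $\R$ with $r_i\to0$. If $\limsup_iB(x_i,r_i^d)$ has full Lebesgue measure in a non-degenerate interval $I$, then $\mathcal H^d(I\cap\limsup_iB(x_i,r_i))=\infty$.
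\end{thm}

\begin{thm}\label{Hausdorff}
Let $\nu$ be uniformly perfect, let $0<d<1$, and suppose that $\Psi(n)\to0$. For $\nu$-almost every $\beta\in(1,2)$,
$$\mathcal H^d(W_\beta(\Psi))=\begin{cases}0&\text{if }\sum_n2^n\Psi(n)^d<\infty,\\ \infty&\text{if }\sum_n2^n\Psi(n)^d=\infty.\end{cases}$$
\end{thm}

\begin{proof}
In the first case, cover $W_\beta(\Psi)$ by the defining intervals of level at least $m$ and let $m\to\infty$.

In the second case, regard $[X_a(\beta),X_a(\beta)+\Psi(n)]$ as a ball of radius $\Psi(n)/2$. For large $n$ the concentric ball of radius $(\Psi(n)/2)^d$ contains $[X_a(\beta),X_a(\beta)+\Psi(n)^d/2]$. By Theorem \ref{Main}, the set $W_\beta(\Psi^d/2)$ has full measure in $I_\beta$ for $\nu$-almost every $\beta$. Now apply Theorem \ref{MTP}.
\end{proof}

If $\Psi(n)=2^{-\alpha n}$ and $d=1/\alpha$, then the function $\Psi^d/2$ in this proof does not depend on $\alpha$. This gives the following extension of the dimension formula of Persson and Reeve. It does not include their large intersection property.

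\begin{cor}
Let $\nu$ be uniformly perfect. For $\nu$-almost every $\beta\in(1,2)$ and every $\alpha>1$, the set $W_\beta(2^{-\alpha n})$ has Hausdorff dimension $1/\alpha$ and infinite $\mathcal H^{1/\alpha}$-measure.
\end{cor}

\end{document}
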